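\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}

\title{A Tesler identity for generalized Macdonald polynomials}
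\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Garsia--Haiman--Tesler identity for generalized Macdonald polynomials of every level, as conjectured by Bourgine, Cassia and Stoyan. The right-hand side is an explicit finite sum over tableaux, and the identity holds for all tensor products of the three Fock modules of quantum toroidal $\mathfrak{gl}_1$. We deduce Macdonald--Koornwinder duality in the same generality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Tesler identity}
Let $\Ht_\lambda[X;q,t]$ be the modified Macdonald polynomial, let $B_\lambda$ be the sum of the $(q,t)$-characters of the boxes of $\lambda$, and put $M=(1-q)(1-t)$. Garsia, Haiman and Tesler \cite{GHT} proved that
\begin{equation}\label{GHT}
\nabla\left(\Omega\left[-\frac{X}{M}\right]\Ht_\lambda[X+1]\right)=\Omega\left[\frac{(1-MB_\lambda)X}{M}\right].
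\end{equation}
Here $\Omega$ is the plethystic exponential, and $\nabla$ is the operator of \cite{BGHT} multiplied by $(-1)^{\deg}$. Under the Macdonald pairing, the right-hand side is a delta function. For this reason \eqref{GHT} implies the evaluation formula and Macdonald--Koornwinder duality. It also underlies the $K$-theoretic Ext operator of Carlsson, Nekrasov and Okounkov \cite{CNO}. Romero and Wen \cite{RW} extended it to wreath Macdonald polynomials.

\subsection{Generalized Macdonald polynomials}
The ring of symmetric functions $\Lambda$ is a Fock module for quantum toroidal $\mathfrak{gl}_1$, and one generator of this algebra acts as the Macdonald operator. Its eigenvectors in $\Lambda^{\otimes r}$ are the \textit{generalized Macdonald polynomials} $H_\lambda$ of level $r$. They are indexed by $r$-tuples of partitions and depend on additional parameters $u_1,\dots,u_r$. They were introduced in \cite{AFHKSY} in connection with the five-dimensional AGT correspondence, where they represent the torus fixed points in the moduli space of rank $r$ framed sheaves; see also \cite{FOS}.

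Bourgine, Cassia and Stoyan \cite{BCS} proposed a level $r$ version of \eqref{GHT}, in which the delta function is replaced by a Whittaker vector. They reduced it to the case of the empty $r$-tuple. They checked that case by computer and left it as a conjecture.

We prove the identity for all $r$ and in a wider setting. The algebra is symmetric in three parameters with $q_1q_2q_3=1$, so it has three types of Fock module. Generalized Macdonald polynomials correspond to the \textit{standard case}, where all $r$ factors have the same type. We allow the type of each factor to be chosen freely.

\begin{thm}\label{Main}
Let $r\ge1$, choose any types, and set
\[
\VV=\nabla\,\Omega\left[-\sum_{i=1}^r\frac{X^{(i)}}{M_i}\right]\TT[\bk].
\]
For every $r$-tuple of partitions $\lambda$,
\begin{equation}\label{MainEq}
\VV H_\lambda=\sum_{T\in\Tab(\lambda)}\psi(T)\,
\Omega\left[\sum_{i=1}^r\frac{u_iY^{(i)}}{M_i}-\sum_{\square\in\lambda}\chi_\square Y^{(T(\square))}\right].
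\end{equation}
\end{thm}

The notation is set up in Sections \ref{Multi} and \ref{Theory}. The set $\Tab(\lambda)$ is finite, and each $\psi(T)$ is an explicit product. In the standard case, $\Tab(\lambda)$ consists of the $r$-tuples of plane partitions whose $i$th member has shape $\lambda^{(i)}$ and entries in $\{1,\dots,i\}$.

For $\lambda=\varnothing$ in the standard case, \eqref{MainEq} reads
\begin{equation}\label{Conj}
\nabla\,\Omega\left[-\frac1M\sum_{i=1}^rX^{(i)}\right]
=\Omega\left[\frac1M\sum_{i=1}^r\Big(u_i+(1-q_3)\sum_{j>i}u_j\Big)X^{(i)}\right].
\end{equation}
This is the case left open in \cite{BCS}, written for the modified basis. In that paper the Whittaker vectors are constructed from higher vertex operators. We have not compared that construction with our tableau sum term by term, and no result of \cite{BCS} is assumed below.

The idea of passing from $\lambda=\varnothing$ to all $\lambda$ by intertwining relations comes from \cite{GHT,BCS}. To settle the case $\lambda=\varnothing$, we use the dual Macdonald current. It gives a recursion in the degree that has a unique solution and is satisfied by both sides. The tableau sum then appears when we take residues of the ordinary current, one box at a time.

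\subsection{Macdonald--Koornwinder duality}
At level one, duality says that
\[
\frac{\Ht_\mu[1+x(MB_\lambda-1)]}{\prod_{\square\in\mu}(1-x\chi_\square)}
\]
is symmetric in $\lambda$ and $\mu$ \cite{GHT,Mac}. At higher level, the single evaluation point becomes a family of points $\bd_T$ indexed by tableaux. A dagger indicates that the order of the tensor factors is reversed.

\begin{thm}\label{Duality}
For all $r$-tuples of partitions $\lambda$ and $\mu$,
\[
\frac{\sum_{T\in\Tab(\lambda)}\psi(T)\,H^\dagger_\mu[\bk^\dagger+x\bd_T]}{\prod_{\square\in\mu}(1-x\chi_\square)}
=
\frac{\sum_{S\in\Tab^\dagger(\mu)}\psi^\dagger(S)\,H_\lambda[\bk+x\bd_S]}{\prod_{\square\in\lambda}(1-x\chi_\square)}.
\]
\end{thm}

Taking $\mu=\varnothing$ gives the evaluation formula
\[
H_\lambda\big[\bk-x(u_1,\dots,u_r)\big]=\prod_{\square\in\lambda}(1-x\chi_\square)\sum_{T\in\Tab(\lambda)}\psi(T).
\]

\subsection{Outline of the paper}
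Section \ref{Multi} defines the tableaux and their weights. Section \ref{Theory} constructs the polynomials $H_\lambda$ and proves the operator relations that we need. Its only outside input is the level one statement recalled in Proposition \ref{LevelOne}. Section \ref{Tesler} proves Theorems \ref{Main} and \ref{Duality}, and ends with the five-term relation at level $r$.

\section{Multipartitions}\label{Multi}

\subsection{Basic notation}

\subsubsection{Parameters}
We work over $\FF=\mathbb{Q}(q_1,q_2,u_1,\dots,u_r)$ and put $q_3=(q_1q_2)^{-1}$. The indices $1,\dots,r$ are called \textit{colors}. For each color $i$ we fix an ordering $(a_i,b_i,\kappa_i)$ of $(q_1,q_2,q_3)$, and we call $\kappa_i$ its \textit{type}. In the standard case, $(a_i,b_i,\kappa_i)=(q_1,q_2,q_3)$ for all $i$, and $(q_1,q_2)=(q,t)$. Set
\[
M_i=(1-a_i)(1-b_i),\qquad N=(1-q_1)(1-q_2)(1-q_3),\qquad K_i=\kappa_1\cdots\kappa_i,
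\]
with $K_0=1$ and $K=K_r$. A bar denotes inversion of all the $q_k$ and $u_i$. We have $N=(1-\kappa_i)M_i$, $\overline{M}_i=\kappa_iM_i$ and $\overline{N}=-N$. In expanded form,
\begin{equation}\label{Expand}
M_i=1-a_i-b_i+\kappa_i^{-1},\qquad N=\sum_{k=1}^3\big(q_k^{-1}-q_k\big).
\end{equation}

\subsubsection{Boxes and characters}
A \textit{multipartition} is an $r$-tuple of partitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(r)})$. We identify it with the set of boxes $\square=(i;m,n)$ such that $n\ge0$ and $0\le m<\lambda^{(i)}_{n+1}$. This box has color $i$ and character
\[
\chi_\square=u_ia_i^mb_i^n.
\]
Define
\[
B_\lambda=\sum_{\square\in\lambda}\chi_\square,\qquad
\varepsilon_\lambda=\sum_{i=1}^r(1-\kappa_i)u_i-NB_\lambda.
\]
Different boxes have different characters. Hence the $\varepsilon_\lambda$ are pairwise distinct.

\subsubsection{Plethystic exponential}
Let $A=\sum_\xi n_\xi\,\xi$ be a finite integer combination of Laurent monomials $\xi\neq1$. We write
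\[
\Omega[A]=\prod_\xi(1-\xi)^{-n_\xi}.
\]
This is a nonzero rational function.

\subsection{Tableaux}
Write $\square'\to\square$ if the two boxes have the same color $i$ and $\chi_\square/\chi_{\square'}\in\{a_i,b_i\}$. Thus $\square$ immediately follows $\square'$ in a row or a column.

\begin{defn}\label{TabDef}
A \textit{tableau} of shape $\lambda$ is a map $T:\lambda\to\{1,\dots,r\}$ such that:
\begin{enumerate}
\item $T(\square)$ is at most the color of $\square$;
\item whenever $\square'\to\square$, either $T(\square')>T(\square)$, or else $T(\square')=T(\square)=j$ and $\chi_\square/\chi_{\square'}\ne\kappa_j$.
\end{enumerate}
We denote the set of these by $\Tab(\lambda)$. The tableau that sends each box to its color is denoted $T_\lambda$.
\end{defn}

In the standard case, condition (2) just says that $T$ weakly decreases along rows and columns.

\subsubsection{Adding a box}
For $T\in\Tab(\lambda)$ and $1\le j\le r$, set
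\begin{equation}\label{ADef}
A_{T,j}=u_j+\sum_{l>j}(1-\kappa_l)u_l-M_j\sum_{T(\square)=j}\chi_\square-N\sum_{T(\square)>j}\chi_\square.
\end{equation}
This Laurent polynomial detects where the entry $j$ may be added to $T$.

\begin{lem}\label{Mult}
Let $\square$ be an addable box of $\lambda$. If extending $T$ by $\square\mapsto j$ gives a tableau, then the coefficient of $\chi_\square$ in $A_{T,j}$ is $1$. Otherwise it is at most $0$.
\end{lem}

\begin{proof}
Let $\square=(i;m,n)$. The monomial $\kappa_iu_i$ is not the character of a box. So the first two terms of \eqref{ADef} contribute $1$ if $m=n=0$ and $j\le i$, and $0$ otherwise.

By \eqref{Expand}, a box $\square'\in\lambda$ can contribute only if it has color $i$ and $\chi_\square/\chi_{\square'}$ is $1$ or some $q_k^{\pm1}$. The ratios $1$, $a_i^{-1}$, $b_i^{-1}$ and $\kappa_i$ correspond to boxes outside $\lambda$. The remaining contributions are as follows.
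\begin{itemize}
\item A box $\square'\to\square$ contributes $1$ if the pair $(\square',\square)$ satisfies condition (2) in the extended filling. Otherwise it contributes $0$.
\item The box $\square''=(i;m-1,n-1)$ contributes $-1$ if $T(\square'')>j$, or if $T(\square'')=j$ and $\kappa_j=\kappa_i$. Otherwise it contributes $0$.
\end{itemize}
Condition (2) for a pair $(\square',\square)$ implies condition (1) for $\square$. This proves the lemma when $m=0$ or $n=0$.

Now let $m,n>0$, so that $\square$ has two predecessors. If neither satisfies (2), the total is at most $0$. Suppose that one of them, say $\square'$, does. Then $T(\square'')\ge T(\square')\ge j$. If $T(\square'')=j$, the three boxes of the chain $\square''\to\square'\to\square$ all carry $j$. Its two steps have ratios $a_i$ and $b_i$, so (2) forces $\kappa_j=\kappa_i$. Thus $\square''$ always contributes $-1$. The total is therefore $1$ if both predecessors satisfy (2), and $0$ if only one does.
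\end{proof}

\subsubsection{Weights}\label{Weights}
Order the boxes $(i;m,n)$ lexicographically by $(i,n,m)$. The boxes of $\lambda$ that precede a given $\square\in\lambda$ form a multipartition to which $\square$ is addable. Let $T_{<\square}$ be the restriction of $T$ to it. We define
\begin{equation}\label{WeightDef}
w(T)=\prod_{\square\in\lambda}\big(1-\kappa_{T(\square)}\big)u_{T(\square)}\,
\Omega\Big[\chi_\square^{-1}A_{T_{<\square},T(\square)}-1\Big],
\qquad
\psi(T)=\frac{w(T)}{w(T_\lambda)}.
\end{equation}
By Lemma \ref{Mult}, each argument of $\Omega$ has constant term zero. So $w(T)$ is well defined and nonzero.

\section{Generalized Macdonald theory}\label{Theory}

\subsection{Symmetric functions in several alphabets}
Let $\Lambda^{\otimes r}$ be the polynomial ring over $\FF$ in the power sums $p_k[X^{(i)}]$, for $k\ge1$ and $1\le i\le r$. We use plethystic notation, in which $p_k$ raises every parameter and formal variable to the $k$th power. In particular, $\Omega[L]=\exp\sum_{k\ge1}p_k[L]/k$. Such series lie in the completion of $\Lambda^{\otimes r}$ by degree. Every homogeneous operator acts on this completion.

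\subsubsection{Translations}
For a vector $\bc=(c_1,\dots,c_r)=\sum_ic_i\be_i$, let $f[\bc]$ be the value of $f$ at $X^{(i)}=c_i$, and let
\[
\TT[\bc]f=f[X^{(1)}+c_1,\dots,X^{(r)}+c_r].
\]
If $L$ is a linear combination of the alphabets and $L(\bc)$ is its value at $\bc$, then
\begin{equation}\label{Exchange}
\TT[\bc]\,\Omega[L]=\Omega[L(\bc)]\,\Omega[L]\,\TT[\bc].
\end{equation}

\subsubsection{Special alphabets and vectors}
Define
\begin{align*}
Y^{(i)}&=X^{(i)}+\sum_{j<i}(1-\kappa_j)X^{(j)},&
Z&=\sum_{j=1}^r(1-\kappa_j)X^{(j)},\\
\bv_i&=-M_iK_i\be_i+N\sum_{j>i}K_{j-1}\be_j,&
\bk&=\sum_{j=1}^rK_{j-1}\be_j.
\end{align*}
Since $(1-\kappa_j)K_{j-1}=K_{j-1}-K_j$, the following values are obtained from telescoping sums:
\begin{equation}\label{Values}
Y^{(j)}(M_i\be_i)=\begin{cases}0&j<i,\\ M_i&j=i,\\ N&j>i,\end{cases}
\qquad
\begin{aligned}
Y^{(j)}(\bv_i)&=-\delta_{ij}M_iK_i,\\
Y^{(j)}(\bk)&=1,
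\end{aligned}
\qquad
\begin{aligned}
Z(M_i\be_i)&=N,\\
Z(\bv_i)&=-NK.
\end{aligned}
\end{equation}

\subsection{Currents}
Consider the vertex operators
\[
\eta_i(z)=\Omega\big[-zY^{(i)}\big]\,\TT\big[M_i\be_i/z\big],\qquad
\eta_i^*(z)=\Omega\big[zX^{(i)}/K_{i-1}\big]\,\TT\big[\bv_i/z\big],
\]
and the currents
\[
D(z)=\sum_{i=1}^r(1-\kappa_i)u_i\,\eta_i(z)=\sum_{k\in\ZZ}D_kz^k,\qquad
D^*(z)=\sum_{i=1}^r(1-\kappa_i^{-1})u_i^{-1}\eta^*_i(z)=\sum_{k\in\ZZ}D^*_kz^k.
\]
Both $D_k$ and $D_k^*$ raise the degree by $k$. Up to rescaling, these are the Drinfeld currents of quantum toroidal $\mathfrak{gl}_1$ on a tensor product of Fock modules; see \cite{FHSSY} for the standard case and \cite{BFM} for mixed types. We verify the relations we need directly.

Let $\pp$ be multiplication by $p_1[Z]$, and let
\[
\partial=\sum_{j=1}^rK_{j-1}\frac{\partial}{\partial p_1[X^{(j)}]}.
\]
It follows from \eqref{Values} that
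\begin{equation}\label{Ladder}
[D_k,\pp]=ND_{k+1},\qquad [D^*_k,\pp]=-NKD^*_{k+1},\qquad [D_k,\partial]=D_{k-1}.
\end{equation}

\begin{lem}\label{Comm}
We have
\[
[D_0,D_0^*]=0,\qquad [D_1,D_0^*]=N\pp,\qquad [D_{-1},D_0^*]=N^2\partial.
\]
\end{lem}

\begin{proof}
By \eqref{Exchange} and \eqref{Values}, the operators $\eta_i(z)$ and $\eta_j^*(w)$ commute for $i\ne j$. For $i=j$, put $y=w/(K_{i-1}z)$. The products $\eta_i(z)\eta_i^*(w)$ and $\eta_i^*(w)\eta_i(z)$ are, respectively, $\Omega[M_iy]$ and $\Omega[\kappa_iM_i/y]$ times
\begin{equation}\label{Normal}
\Omega\big[-zY^{(i)}+wX^{(i)}/K_{i-1}\big]\,\TT\big[M_i\be_i/z+\bv_i/w\big].
\end{equation}
The first scalar is expanded in $y$ and the second in $y^{-1}$. With $\delta(y)=\sum_{n\in\ZZ}y^n$, partial fractions give
\[
\Omega[M_iy]-\Omega[\kappa_iM_i/y]=\frac{M_i}{1-\kappa_i^{-1}}\big(\delta(y)-\delta(y/\kappa_i)\big).
\]
At $w=K_{i-1}z$ and at $w=K_iz$, the operator \eqref{Normal} equals $\Psi_{i-1}(z)$ and $\Psi_i(z)$, respectively, where
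\[
\Psi_i(z)=\Omega\Big[-z\sum_{j\le i}(1-\kappa_j)X^{(j)}\Big]\,\TT\Big[\frac{N}{K_iz}\sum_{j>i}K_{j-1}\be_j\Big].
\]
Therefore
\[
[D(z),D^*(w)]=N\sum_{i=1}^r\left(\delta\Big(\frac{w}{K_{i-1}z}\Big)\Psi_{i-1}(z)-\delta\Big(\frac{w}{K_iz}\Big)\Psi_i(z)\right).
\]
The sum telescopes, and its coefficient of $w^0$ is
\[
[D(z),D_0^*]=N\big(\TT[N\bk/z]-\Omega[-zZ]\big).
\]
Now take the coefficients of $z^0$, $z$ and $z^{-1}$.
\end{proof}

\subsection{Generalized Macdonald polynomials}
We start from the following classical facts.

\begin{prop}[\cite{BGHT,GHT}]\label{LevelOne}
The $\Ht_\lambda[X;q,t]$ form a homogeneous basis of the symmetric functions over $\mathbb{Q}(q,t)$, and $\Ht_\lambda[1]=1$. With $B_\lambda=\sum_{(m,n)\in\lambda}q^mt^n$,
\begin{align*}
[z^0]\ \Omega[-zX]\,\Ht_\lambda[X+M/z]&=(1-MB_\lambda)\Ht_\lambda[X],\\
[z^0]\ \Omega[zX]\,\Ht_\lambda[X-\overline{M}/z]&=(1-\overline{M}\,\overline{B}_\lambda)\Ht_\lambda[X].
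\end{align*}
\end{prop}

Say that an element of degree $n_i$ in each $X^{(i)}$ has \textit{height} $\sum_iin_i$. The operators $D_0$ and $D_0^*$ can transfer degree from one alphabet to another only if the color decreases. So they do not raise the height. Their height-preserving parts are linear combinations of the operators in Proposition \ref{LevelOne}, one for each alphabet. These parts act on
\begin{equation}\label{Leading}
\prod_{i=1}^r\Ht_{\lambda^{(i)}}[X^{(i)};a_i,b_i]
\end{equation}
by $\varepsilon_\lambda$ and $\overline{\varepsilon}_\lambda$, respectively. Since the $\varepsilon_\lambda$ are distinct, we may make the following definition.

\begin{defn}
The \textit{generalized Macdonald polynomial} $H_\lambda$ is the unique eigenvector of $D_0$ that equals \eqref{Leading} plus terms of the same degree and smaller height.
\end{defn}

In the standard case, this is the definition of \cite{AFHKSY} up to normalization and a plethystic rescaling of the alphabets. The $H_\lambda$ form a basis of $\Lambda^{\otimes r}$. As $D_0^*$ commutes with $D_0$, we have
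\begin{equation}\label{Eigen}
D_0H_\lambda=\varepsilon_\lambda H_\lambda,\qquad D_0^*H_\lambda=\overline{\varepsilon}_\lambda H_\lambda.
\end{equation}

\subsubsection{Support}
In the standard case, the Pieri rule for $\pp$ is given in \cite{BCS}. For arbitrary types, its support can be read from the commutation relations.

\begin{lem}\label{Support}
In the basis $\{H_\lambda\}$, the operator $\pp$ adds one box and the operator $\partial$ removes one box.
\end{lem}

\begin{proof}
Let $F$ be $\pp$ or $\partial$. By \eqref{Ladder} and Lemma \ref{Comm},
\[
[[D_0,F],D_0^*]=N^2F.
\]
Suppose that $H_\mu$ occurs in $FH_\lambda$. Then \eqref{Eigen} gives $(B_\mu-B_\lambda)(\overline{B}_\mu-\overline{B}_\lambda)=1$. The constant term of the left-hand side is the number of boxes in the symmetric difference of $\lambda$ and $\mu$. So they differ by one box, and the degree of $F$ tells us which is larger.
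\end{proof}

We define the Pieri coefficients by
\[
\pp H_\lambda=\sum_{\square}\pi_{\lambda,\square}H_{\lambda+\square},
\]
where the sum is over the addable boxes of $\lambda$.

\subsubsection{The operator $\nabla$}
Set
\[
\nabla H_\lambda=\prod_{\square\in\lambda}(-\chi_\square)\,H_\lambda.
\]
The next lemma extends relations of \cite{BGHT} to level $r$.

\begin{lem}\label{Nabla}
We have
\[
D_1=\nabla\pp\nabla^{-1},\qquad KD_1^*=\nabla^{-1}\pp\nabla,\qquad D_{-1}=-N\nabla^{-1}\partial\nabla.
\]
\end{lem}

\begin{proof}
By \eqref{Ladder}, the left-hand sides are $N^{-1}[D_0,\pp]$, $-N^{-1}[D_0^*,\pp]$ and $[D_0,\partial]$. Compare matrix elements, using Lemma \ref{Support} and
\[
\varepsilon_{\lambda+\square}-\varepsilon_\lambda=-N\chi_\square,\qquad
\overline{\varepsilon}_{\lambda+\square}-\overline{\varepsilon}_\lambda=N\chi_\square^{-1}.\qedhere
\]
\end{proof}

\subsubsection{A Pieri coefficient}
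One family of Pieri coefficients will fix the normalization in Theorem \ref{Main}.

\begin{lem}\label{Pieri}
Let $\square$ be an addable box of $\lambda$ of color $i$, and suppose that $\lambda^{(l)}=\varnothing$ for $l>i$. Let $\pi^{(i)}$ be the level one Pieri coefficient for adding $\square$ to $\lambda^{(i)}$, with parameters $(a_i,b_i,\kappa_i,u_i)$. Then
\[
\pi_{\lambda,\square}=\pi^{(i)}\prod_{l>i}\frac{\chi_\square-\kappa_lu_l}{\chi_\square-u_l}.
\]
\end{lem}

\begin{proof}
We use a prime for objects built from the first $r-1$ colors. The operator $D_0$ preserves the filtration by degree in $X^{(r)}$. On the associated graded space it is the sum of $D_0'$ and the level one operator in $X^{(r)}$. This sum has simple spectrum. So, for every $\nu$, the part of $H_\nu$ of highest degree in $X^{(r)}$ is $H'_{\nu'}\Ht_{\nu^{(r)}}[X^{(r)};a_r,b_r]$. In particular, $H_{(\nu',\varnothing)}=H'_{\nu'}$.

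If $r=i$, the lemma follows by comparing the terms of degree $|\lambda^{(r)}|+1$ in $X^{(r)}$ in the expansion of $\pp H_\lambda$.

For $r>i$ we use induction on $r$. Now $H_\lambda=H'_{\lambda'}$ does not involve $X^{(r)}$. Put $p=p_1[X^{(r)}]$, so that $p_1[Y^{(r)}]=p+p_1[Z']$. The definition of $D_0$ gives
\[
D_0(pH_\lambda)=(\varepsilon_\lambda-Nu_r)\,pH_\lambda-Nu_r\,\pp'H_\lambda.
\]
Hence the coefficient of $H_{\lambda+\square}$ in $pH_\lambda$ is $u_r\pi'_{\lambda',\square}/(\chi_\square-u_r)$. Since $\pp=\pp'+(1-\kappa_r)p$,
\[
\pi_{\lambda,\square}=\pi'_{\lambda',\square}\left(1+\frac{(1-\kappa_r)u_r}{\chi_\square-u_r}\right)
=\pi'_{\lambda',\square}\,\frac{\chi_\square-\kappa_ru_r}{\chi_\square-u_r}.\qedhere
\]
\end{proof}

\section{Tesler identity}\label{Tesler}

\subsection{The operator $\VV$}
Set
\[
\Gamma_-=\Omega[-Z/N],\qquad \Gamma_+=\TT[\bk].
\]
Since $Z/N=\sum_iX^{(i)}/M_i$, the operator of Theorem \ref{Main} is $\VV=\nabla\Gamma_-\Gamma_+$. It maps $\Lambda^{\otimes r}$ to its completion. By \eqref{Exchange} and \eqref{Values},
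\begin{align}
D(z)\Gamma_-&=(1-z^{-1})\,\Gamma_-D(z),\label{G1}\\
\Gamma_+D(z)&=(1-z)\,D(z)\Gamma_+,\label{G2}\\
\Gamma_-D^*(z)&=(1-Kz^{-1})\,D^*(z)\Gamma_-.\label{G3}
\end{align}

\begin{lem}\label{Intertwine}
We have $\VV D_0=N\partial\VV$ and $\VV D_1=-D_0\VV$.
\end{lem}

\begin{proof}
Equations \eqref{G1} and \eqref{G2} give $\Gamma_-\Gamma_+D(z)=-zD(z)\Gamma_-\Gamma_+$. Thus
\[
\VV D_k=-\nabla D_{k-1}\nabla^{-1}\VV.
\]
For $k=0$, apply Lemma \ref{Nabla}. For $k=1$, use that $\nabla$ commutes with $D_0$.
\end{proof}

\subsection{Whittaker vectors}
For $T\in\Tab(\lambda)$, let
\[
\EE_T=\Omega\left[\sum_{i=1}^r\frac{u_iY^{(i)}}{M_i}-\sum_{\square\in\lambda}\chi_\square Y^{(T(\square))}\right].
\]
By \eqref{Values}, $\TT[z\bk]\EE_T=\Omega[z\varepsilon_\lambda/N]\EE_T$. The eigenvalue depends only on the shape of $T$. So the right-hand side of \eqref{MainEq} is a Whittaker vector, that is, a joint eigenvector of the annihilation operators appearing in $\TT[z\bk]$.

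\subsubsection{The empty multipartition}
The following proposition contains \eqref{Conj}.

\begin{prop}\label{Vacuum}
We have $\VV1=\EE_\varnothing$.
\end{prop}

\begin{proof}
Consider the equation
\begin{equation}\label{Recursion}
(D_0^*-\overline{\varepsilon}_\varnothing)W=\pp W
\end{equation}
in the completion of $\Lambda^{\otimes r}$. By \eqref{Eigen}, $D_0^*-\overline{\varepsilon}_\varnothing$ is invertible in every positive degree. Since $\pp$ raises the degree, a solution is determined by its constant term. Both $\VV1$ and $\EE_\varnothing$ have constant term $1$, so it suffices to show that both solve \eqref{Recursion}.

Apply the coefficient of $z^0$ in \eqref{G3} to $1$. This gives
\[
(D_0^*-KD_1^*)\Gamma_-1=\overline{\varepsilon}_\varnothing\,\Gamma_-1.
\]
Now apply $\nabla$. By Lemma \ref{Nabla}, the result is \eqref{Recursion} for $W=\nabla\Gamma_-1=\VV1$.

On the other hand, \eqref{Values} gives
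\[
\eta_i^*(z)\EE_\varnothing=\Big(1-\frac{K_iu_i}{z}\Big)\,\Omega\big[zX^{(i)}/K_{i-1}\big]\,\EE_\varnothing.
\]
The coefficient of $z^0$ is $(1-\kappa_iu_i\,p_1[X^{(i)}])\EE_\varnothing$. Therefore
\[
D_0^*\EE_\varnothing=\sum_{i=1}^r\Big((1-\kappa_i^{-1})u_i^{-1}+(1-\kappa_i)p_1[X^{(i)}]\Big)\EE_\varnothing
=(\overline{\varepsilon}_\varnothing+\pp)\EE_\varnothing.\qedhere
\]
\end{proof}

\subsubsection{Residues}
Write $W_\lambda=\VV H_\lambda$. We recover $W_{\lambda+\square}$ from a pole of $D(z)W_\lambda$.

\begin{lem}\label{Residue}
Each homogeneous component of $D(z)W_\lambda$ is the expansion at $z=\infty$ of a rational function. For every addable box $\square$ of $\lambda$,
\[
\lim_{z\to\chi_\square}\Big(1-\frac{\chi_\square}{z}\Big)D(z)W_\lambda=\chi_\square\,\pi_{\lambda,\square}\,W_{\lambda+\square}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{Intertwine} and \ref{Nabla},
\[
\partial W_\lambda=\frac{\varepsilon_\lambda}{N}W_\lambda,\qquad
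D_0W_\lambda=\sum_\square\chi_\square\,\pi_{\lambda,\square}\,W_{\lambda+\square}.
\]
By \eqref{Ladder}, $D_{-k-1}W_\lambda=(\varepsilon_\lambda/N-\partial)D_{-k}W_\lambda$. The operator $\varepsilon_\lambda/N-\partial$ acts on $W_{\lambda+\square}$ by $\chi_\square$. Summing over $k\ge0$ gives
\[
D(z)W_\lambda=\sum_\square\frac{\chi_\square\,\pi_{\lambda,\square}}{1-\chi_\square/z}\,W_{\lambda+\square}+\sum_{k>0}z^kD_kW_\lambda.
\]
In any fixed degree, the last sum is a polynomial in $z$.
\end{proof}

\subsubsection{The tableau sum}
It remains to compute the same residue on the right-hand side of \eqref{MainEq}. Tableau sums are known to arise when products of currents are specialized in this way; see \cite{FHSSY}, and \cite{CSW} for mixed types.

\begin{proof}[Proof of Theorem \ref{Main}]
We use induction on the number of boxes, starting from Proposition \ref{Vacuum}. Let $\mu\ne\varnothing$, and let $\square$ be its last box in the order of Subsection \ref{Weights}. Put $\lambda=\mu-\square$ and $\chi=\chi_\square$, and assume that $W_\lambda=\sum_T\psi(T)\EE_T$.

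By \eqref{Exchange}, \eqref{Values} and \eqref{ADef},
\[
\eta_j(z)\EE_T=\Omega[A_{T,j}/z]\,\Omega\big[-zY^{(j)}\big]\,\EE_T.
\]
In each degree, this is the expansion at $z=\infty$ of a rational function. Multiply it by $1-\chi/z$ and let $z\to\chi$. By Lemma \ref{Mult}, the limit is zero unless the extension $S$ of $T$ by $\square\mapsto j$ is a tableau. In that case the limit is $\Omega[\chi^{-1}A_{T,j}-1]\,\EE_S$. Every $S\in\Tab(\mu)$ arises from exactly one pair $(T,j)$. Lemma \ref{Residue} and \eqref{WeightDef} now give
\begin{equation}\label{Step}
\chi\,\pi_{\lambda,\square}\,W_\mu=\frac{w(T_\mu)}{w(T_\lambda)}\sum_{S\in\Tab(\mu)}\psi(S)\,\EE_S.
\end{equation}
The weights are nonzero, so it is enough to prove that
\begin{equation}\label{Constant}
\chi\,\pi_{\lambda,\square}=\frac{w(T_\mu)}{w(T_\lambda)}.
\end{equation}

First let $r=1$. Then $T_\mu$ is the only tableau of shape $\mu$, and $W_\mu$ has constant term $\Ht_\mu[1]=1$. So \eqref{Constant} follows by comparing constant terms in \eqref{Step}. This completes the induction at level one.

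For general $r$, let $i$ be the color of $\square$. Then $\lambda^{(l)}=\varnothing$ for $l>i$. Let $B^{(i)}_\lambda$ be the sum of the characters of the boxes of color $i$ in $\lambda$. By \eqref{ADef} and \eqref{WeightDef},
\[
\frac{w(T_\mu)}{w(T_\lambda)}
=(1-\kappa_i)u_i\,\Omega\Big[\chi^{-1}\big(u_i-M_iB_\lambda^{(i)}\big)-1\Big]\cdot\prod_{l>i}\frac{\chi-\kappa_lu_l}{\chi-u_l}.
\]
By the level one case of \eqref{Constant}, the factor before the product equals $\chi\,\pi^{(i)}$. Thus \eqref{Constant} is Lemma \ref{Pieri}.
\end{proof}

\begin{rem}
For example, let $r=2$ and $\lambda=(\varnothing,(1))$. Then
\[
H_\lambda=p_1[X^{(2)}]+\frac{(1-\kappa_1)u_2}{u_2-u_1}\,p_1[X^{(1)}].
\]
There are two tableaux, and the theorem gives
\[
\VV H_\lambda=\left(\Omega\big[-u_2Y^{(2)}\big]+\frac{(1-\kappa_1)u_1}{u_2-u_1}\,\Omega\big[-u_2Y^{(1)}\big]\right)\EE_\varnothing.
\]
\end{rem}

\subsection{Duality}

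\subsubsection{Reversing the colors}
We may repeat all of our constructions with the colors in the opposite order, keeping the alphabet, parameters and partition attached to each color. We mark the resulting objects with a dagger. For instance,
\[
Y^{\dagger(i)}=X^{(i)}+\sum_{j>i}(1-\kappa_j)X^{(j)},\qquad
\bk^\dagger=\sum_{i=1}^r\kappa_{i+1}\cdots\kappa_r\,\be_i.
\]
A tableau in $\Tab^\dagger(\mu)$ is weakly increasing, and its entries in color $i$ lie in $\{i,\dots,r\}$. The quantities $\chi_\square$, $\varepsilon_\mu$, $Z$ and $\Gamma_-$ do not change. Theorem \ref{Main} applies equally to $W_\mu^\dagger=\VV^\dagger H_\mu^\dagger$.

\subsubsection{Pairing}
The $p_k[Y^{(i)}]$ freely generate $\Lambda^{\otimes r}$, and so do the $p_k[Y^{\dagger(i)}]$. We may therefore define a graded bilinear pairing by
\[
\Big\langle\Omega\Big[\sum_jC'_jY^{\dagger(j)}\Big],\ \Omega\Big[\sum_iC_iY^{(i)}\Big]\Big\rangle
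=\Omega\Big[-\sum_iM_iC'_iC_i-N\sum_{j<i}C'_jC_i\Big],
\]
where the $C_i$ and $C_j'$ are auxiliary alphabets. Put $\bc=-\sum_iM_iC_i\be_i$. Checking on these generating series, we find that
\begin{equation}\label{Adjoint}
\Big\langle f,\ \Omega\Big[\sum_iC_iY^{(i)}\Big]g\Big\rangle=\big\langle\TT[\bc]f,\,g\big\rangle,\qquad
\Big\langle\Omega\Big[\sum_iC_iY^{\dagger(i)}\Big]f,\ g\Big\rangle=\big\langle f,\,\TT[\bc]g\big\rangle.
\end{equation}

\begin{lem}\label{SelfAdj}
We have $\langle\nabla^\dagger f,g\rangle=\langle f,\nabla g\rangle$.
\end{lem}

\begin{proof}
By \eqref{Adjoint}, $\langle f,\eta_i(z)g\rangle=\langle\eta_i^\dagger(z^{-1})f,g\rangle$. So $D_0^\dagger$ is adjoint to $D_0$. Hence $\langle H_\mu^\dagger,H_\lambda\rangle=0$ for $\mu\ne\lambda$, and the lemma follows.
\end{proof}

\subsubsection{Delta functions}
For a tableau $T$ of either kind, define
\[
\bd_T=\sum_{i=1}^r\Big(M_i\sum_{T(\square)=i}\chi_\square-u_i\Big)\be_i.
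\]
Let $x^{\deg}$ act by $x^n$ in degree $n$. For $f$ and $g$ in the completion, \eqref{Adjoint} gives the following identities in $\FF[[x]]$:
\begin{equation}\label{Delta}
\big\langle f,\,x^{\deg}\EE_T\big\rangle=f[x\bd_T],\qquad
\big\langle x^{\deg}\EE^\dagger_S,\,g\big\rangle=g[x\bd_S].
\end{equation}
Thus Theorem \ref{Main} writes $W_\lambda$ as a finite sum of delta functions. As in \cite{GHT}, duality follows by computing one pairing in two ways.

\begin{proof}[Proof of Theorem \ref{Duality}]
Consider
\[
P=\big\langle W_\mu^\dagger,\ \nabla^{-1}x^{\deg}W_\lambda\big\rangle\in\FF[[x]].
\]
By Lemma \ref{SelfAdj},
\[
P=\big\langle\Gamma_-\Gamma_+^\dagger H_\mu^\dagger,\ x^{\deg}W_\lambda\big\rangle
=\big\langle x^{\deg}W_\mu^\dagger,\ \Gamma_-\Gamma_+H_\lambda\big\rangle.
\]
For $T\in\Tab(\lambda)$, the value of the series $\Gamma_-$ at $x\bd_T$ is
\[
\Omega\Big[x\sum_i\frac{u_i}{M_i}-xB_\lambda\Big]=R\prod_{\square\in\lambda}(1-x\chi_\square),
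\qquad R=\Omega\Big[x\sum_i\frac{u_i}{M_i}\Big].
\]
The same holds for $S\in\Tab^\dagger(\mu)$, with $\mu$ in place of $\lambda$. Theorem \ref{Main} and \eqref{Delta} now give
\begin{align*}
P&=R\prod_{\square\in\lambda}(1-x\chi_\square)\sum_{T\in\Tab(\lambda)}\psi(T)\,H_\mu^\dagger[\bk^\dagger+x\bd_T]\\
&=R\prod_{\square\in\mu}(1-x\chi_\square)\sum_{S\in\Tab^\dagger(\mu)}\psi^\dagger(S)\,H_\lambda[\bk+x\bd_S].
\end{align*}
Dividing by $R$ and by both products proves the theorem.
\end{proof}

\subsection{Five-term relation}
A level $r$ version of the five-term relation of Garsia and Mellit \cite{GM} is also proposed in \cite{BCS}. The relations above prove it for arbitrary types. Set
\[
\Delta_xH_\lambda=\prod_{\square\in\lambda}(1-x\chi_\square)\,H_\lambda,\qquad
Q_x=\nabla\,\Omega[-xZ/N]\,\nabla^{-1}.
\]

\begin{prop}
We have $\Delta_x\Gamma_-=\Gamma_-Q_x\Delta_x$.
\end{prop}

\begin{proof}
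Put $F=\nabla D_1\nabla^{-1}$. As in \eqref{G1}, we have $D_0\,\Omega[-xZ/N]=\Omega[-xZ/N](D_0-xD_1)$. Together with Lemmas \ref{Support} and \ref{Nabla}, this gives
\[
D_0Q_x=Q_x(D_0-xF),\qquad D_1Q_x=Q_xD_1,\qquad \Delta_xD_1=(D_1+xF)\Delta_x.
\]
So $Q_x\Delta_x$ commutes with $D_0-D_1=\Gamma_-^{-1}D_0\Gamma_-$. Hence $\Gamma_-Q_x\Delta_x\Gamma_-^{-1}$ commutes with $D_0$, and is diagonal in the basis $\{H_\lambda\}$. It therefore equals its degree-preserving part, which is $\Delta_x$.
\end{proof}

\end{document}
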